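\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainagain}{Theorem 1}
\newtheorem*{lemmasix}{Lemma 6}
\newtheorem*{lemmaseven}{Lemma 7}
\newtheorem*{lemmaeight}{Lemma 8}
\newtheorem*{lemmanine}{Lemma 9}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\nonadj}{\not\leftrightarrow}

\title{A short proof that planar graphs have\\ independence ratio at least $3/13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked for a proof, simpler than that of the 4 Color Theorem, that
each planar graph on $n$ vertices contains $\frac n4$ independent vertices.
Without using that theorem, Albertson obtained $\frac{2n}9$, and Cranston and
Rabern obtained $\frac{3n}{13}$. We give a short, self-contained proof of the
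latter bound. It has a single discharging rule, and its four reducible
configurations are all handled by one operation.
\end{abstract}

\section{Introduction}

A set of vertices is \emph{independent} if no two of them are adjacent. For a
graph $G$, let $\alpha(G)$ be the maximum size of such a set, and let $|G|$ be
the number of vertices. The \emph{independence ratio} of $G$ is $\alpha(G)/|G|$.

By the 4 Color Theorem~\cite{AH,AHK}, this ratio is at least $\frac14$ whenever
$G$ is planar, and $K_4$ attains equality. Erd\H{o}s (see~\cite{Berge}) asked
whether the bound has an easier proof. Albertson~\cite{Albertson} reached
$\frac29$ without the 4 Color Theorem, and forty years later Cranston and
Rabern~\cite{CR} proved the following, which to our knowledge is still the best
result of its kind.

\begin{thm}\label{main}
If $G$ is planar, then $\alpha(G)\ge\frac3{13}|G|$.
\end{thm}

The proof in~\cite{CR} uses five discharging rules and twenty-two lemmas. Ours
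has the same overall plan: we show that a minimal counterexample avoids certain
\emph{reducible} configurations, and then use discharging to show that no
triangulation avoids them all. Three changes make it much shorter.

First, we exclude separating 4-cycles along with separating 3-cycles. Much of
the case analysis in~\cite{CR} concerns vertices of a configuration that might
coincide or be adjacent, and for us these cases never arise. Second, we reduce
a configuration one vertex at a time, by an operation that we call folding. A
fold may identify two pairs of neighbors at once, which makes a vertex of degree
6 as cheap to remove as a vertex of degree 5. Third, we send charge
\emph{across} edges, between the tips of two adjacent triangles, rather than
along edges. These are the pairs of vertices on which folds interact best, and
as a result one rule suffices.

As in~\cite{CR}, the discharging comes first (Section~\ref{discharging}) and the
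reducibility second (Section~\ref{reducibility}). Beyond Euler's formula and
elementary facts about plane graphs, we use no outside results.

We need a little terminology. All graphs are finite and simple. We call a vertex
a \emph{$k$-vertex}, \emph{$k^-$-vertex}, or \emph{$k^+$-vertex} if its degree
is $k$, at most $k$, or at least $k$. A \emph{$k$-neighbor} is a neighbor of
degree $k$. The notation $u\adj v$ means that $u$ and $v$ are adjacent, and
$N[v]$ consists of $v$ and its neighbors. A cycle in a plane graph is
\emph{separating} if there are vertices both inside and outside it. In a plane
triangulation, the neighbors of $v$, in their cyclic order, form a cycle, the
\emph{ring} of $v$. If the two faces containing an edge $uu'$ are $vuu'$ and
$xuu'$, then $v$ and $x$ are \emph{opposite} (across $uu'$).

The \emph{surplus} of a graph $H$ is
\[
s(H)=13\alpha(H)-3|H|,
\]
which is 0 if $H$ has no vertices. A \emph{minimal $G$} is a plane graph with
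$s(G)<0$ that has as few vertices as possible and, among those, as many edges as
possible. Clearly $|G|\ge5$. Adding an edge cannot increase $\alpha$, so $G$ is
a triangulation. We call a graph \emph{smaller} if it is planar and has fewer
vertices than $G$. Every smaller graph has nonnegative surplus.

\section{Discharging}\label{discharging}

A minimal $G$ has minimum degree at least 5 (Lemma~\ref{low}), and each vertex
$v$ is opposite exactly $d(v)$ vertices, one across each edge of its ring
(Lemma~\ref{facts}). We also use the following four statements about a minimal
$G$, all proved in Section~\ref{reducibility}.

\begin{lemmasix}
No two $5$-vertices are opposite. Hence each $5$-vertex has at most two
$5$-neighbors.
\end{lemmasix}

\begin{lemmaseven}
Each $5$-vertex is opposite at most two $6$-vertices.
\end{lemmaseven}

\begin{lemmaeight}
Each $7$-vertex is opposite at most three $5$-vertices.
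\end{lemmaeight}

\begin{lemmanine}
Each $8$-vertex is opposite at most six $5$-vertices.
\end{lemmanine}

\begin{mainagain}
If $G$ is planar, then $\alpha(G)\ge\frac3{13}|G|$.
\end{mainagain}

\begin{proof}
If the theorem fails, then a minimal $G$ exists. Give each vertex $v$ the charge
$\ch(v)=d(v)-6$. Since $G$ has $3|G|-6$ edges, the total charge is $-12$. Apply
the following rule, and let $\ch^*(v)$ be the resulting charge of $v$.
\begin{enumerate}
\item[(R)] Every $7^+$-vertex sends $\frac13$ to each 5-vertex opposite it.
\end{enumerate}

$\mathbf{d(v)=5}$: By Lemmas~\ref{five} and~\ref{six}, at least three of the
five vertices opposite $v$ are $7^+$-vertices, so $\ch^*(v)\ge-1+3(\frac13)=0$.
\smallskip

$\mathbf{d(v)=6}$: The charge of $v$ remains 0.
\smallskip

$\mathbf{d(v)=7}$: Lemma~\ref{seven} gives $\ch^*(v)\ge1-3(\frac13)=0$.
\smallskip

$\mathbf{d(v)=8}$: Lemma~\ref{eight} gives $\ch^*(v)\ge2-6(\frac13)=0$.
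\smallskip

$\mathbf{d(v)\ge9}$: Here $\ch^*(v)\ge d(v)-6-\frac13d(v)\ge0$.
\smallskip

So the total charge is nonnegative, a contradiction.
\end{proof}

\section{Reducibility}\label{reducibility}

We begin with short separating cycles. For 3-cycles, the next lemma is
\cite[Lemma~2]{CR}, which extends a lemma of Albertson and is proved there by
modular arithmetic. Instead, we decide for each vertex of the cycle which side
it should join. For a 3-cycle this is essentially the standard argument that a
connected $\alpha$-critical graph has no clique cutset. Adding an edge on one
side while identifying two vertices on the other is likewise familiar from
2-cutsets in such graphs (see \cite[Section~2]{CGJ} for both). The analogous
lemma for 4-coloring is due to Birkhoff~\cite{Birkhoff}.

\begin{lem}\label{sep}
A minimal $G$ has no separating cycle of length $3$ or $4$.
\end{lem}

\begin{proof}
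Let $C$ be a shortest separating cycle, and suppose its length is at most 4. It
has no chord, since a chord would yield a separating 3-cycle. Let $A$ and $B$ be
the sets of vertices inside and outside $C$, and let $p=\alpha(G[A])$. We will
find smaller graphs $G_1$ and $G_2$ such that
\[
|G_1|+|G_2|=|G|,\qquad \alpha(G_1)=p,\qquad \alpha(G_2)+p\le\alpha(G).
\]
This gives $s(G)\ge s(G_1)+s(G_2)\ge0$, a contradiction.

Let $D\in\{A,B\}$. For $K\subseteq V(C)$ with $|K|\le3$, form $D_K$ from
$G[D\cup K]$ by making $K$ a clique. This adds at most one edge, which can be
drawn on the side of $C$ away from $D$, so $D_K$ is planar. For nonadjacent
$x,y\in V(C)$, form the planar graph $D_{x=y}$ from $D_{\{x,y\}}$ by contracting
$xy$. All these graphs are smaller, since $A$ and $B$ are nonempty.

Call an independent set $S\subseteq V(C)$ \emph{free} if $A$ contains an
independent set of size $p$ with no neighbor in $S$. Let $Y$ be the set of
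$x\in V(C)$ such that $\{x\}$ is free, and let $Z=V(C)\setminus Y$. An
independent set in $A_K$ or $B_K$ contains at most one vertex of $K$, and no
edge joins $A$ to $B$. Hence
\begin{equation}\label{sides}
\alpha(A_K)=p\ \text{ if }K\subseteq Z,\qquad\text{and}\qquad
\alpha(B_K)+p\le\alpha(G)\ \text{ if }K\subseteq Y.
\end{equation}
If $|Y|\le3$ and $|Z|\le3$, then we take $G_1=A_Z$ and $G_2=B_Y$. So assume that
$C$ is a 4-cycle and that $Y$ or $Z$ is all of $V(C)$. Let $K$ consist of any
three vertices of $C$.
\smallskip

\noindent\textbf{Case 1: $Y=V(C)$.}
If every independent subset of $V(C)$ is free, then take $G_1=G[A]$ and
$G_2=G[B\cup V(C)]$. Otherwise, some nonadjacent pair $\{x,y\}$ is not free,
which means that $\alpha(A_{x=y})=p$. By~\eqref{sides}, we can take
$G_1=A_{x=y}$ and $G_2=B_K$.
\smallskip

\noindent\textbf{Case 2: $Z=V(C)$.}
If $\alpha(G[A\cup V(C)])=p$, then take $G_1=G[A\cup V(C)]$ and $G_2=G[B]$.
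Otherwise, $A\cup V(C)$ contains an independent set $I$ of size $p+1$. No single
vertex of $C$ is free, so $I$ meets $C$ in a nonadjacent pair $\{x,y\}$. Take
$G_1=A_K$, using~\eqref{sides}, and $G_2=B_{x=y}$. If an independent set of
$G_2$ contains the contracted vertex, then replace that vertex by $I$; if not,
then add $p$ independent vertices of $A$. Either way we obtain an independent
set of $G$ with $p$ more vertices.
\end{proof}

Now we define our one reduction. Let $v$ be a vertex of a plane graph $H$. Choose
$t\ge0$ disjoint pairs of neighbors of $v$, such that the two vertices in each
pair are nonadjacent and no two pairs alternate in the cyclic order around $v$.
To \emph{fold $v$ along} these pairs, delete $v$ and all of its unpaired
neighbors, and identify the two vertices in each pair (discarding parallel
edges). The \emph{cost} of the fold is $d(v)-t$. We say that the vertices
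outside $N[v]$ \emph{survive} the fold. Adjacency between survivors is
unchanged, and the degree of a survivor drops by at least its number of deleted
neighbors.

Reductions with at most one pair per vertex are the basis of
\cite[Lemma~4]{CR}. Identifying several pairs around one vertex is a known
device in coloring; see, for example, \cite{CR92}. We borrow the name from a
related operation used in exact algorithms~\cite{CKJ,FGK}.

\begin{lem}\label{fold}
If $H'$ arises from a plane graph $H$ by a fold of cost $c$, then $H'$ is planar
and $s(H)\ge s(H')+10-3c$. That is, $s(H)-s(H')$ is at least
\[
+4,\quad +1,\quad -2,\quad -5\qquad\text{when}\qquad c=2,\quad 3,\quad 4,\quad 5,
\quad\text{respectively.}
\]
\end{lem}

\begin{proof}
Let $v$ be the folded vertex. Since no two pairs alternate, after deleting $v$ we
can join the two vertices of each pair by a new edge, following their old edges
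to $v$, without crossings. Contracting the new edges and deleting the unpaired
neighbors gives $H'$, so $H'$ is planar. Also $|H|-|H'|=d(v)+1-t=c+1$.

Take a maximum independent set of $H'$. If it contains no identified vertex,
then add $v$ to it. Otherwise, replace each identified vertex in it by the
corresponding pair. In both cases we get a larger independent set in $H$. Thus
$s(H)-s(H')\ge13-3(c+1)$.
\end{proof}

\begin{lem}\label{low}
A minimal $G$ has minimum degree at least $5$. If a smaller graph $H$ has a
$4^-$-vertex, then $s(H)\ge1$; if it has two nonadjacent $4^-$-vertices, then
$s(H)\ge2$.
\end{lem}

\begin{proof}
Every $4^-$-vertex in a plane graph has a fold of cost at most 3. For a
$3^-$-vertex use no pairs, and for a 4-vertex use one nonadjacent pair, which
exists because $K_5$ is not planar. By Lemma~\ref{fold}, a planar graph with at
most $|G|$ vertices that has a $4^-$-vertex therefore has surplus at least 1.
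This proves the first two assertions. For the third, fold one of the two
vertices; the other survives as a $4^-$-vertex.
\end{proof}

From here on we work in a minimal $G$. Whenever a vertex is named $v$, we write
$u_1u_2\cdots u_{d(v)}$ for its ring and $x_i$ for the vertex opposite $v$
across $u_iu_{i+1}$, with subscripts modulo $d(v)$. The next lemma collects the
consequences of Lemma~\ref{sep} that we need.

\begin{lem}\label{facts}
The following hold for every vertex $v$ and every $i$.
\begin{enumerate}
\item[(a)] The ring of $v$ is an induced cycle, and $u_{i-1}$ is opposite $u_{i+1}$.
\item[(b)] We have $x_i\notin N[v]$, and the only common neighbors of $v$ and
$x_i$ are $u_i$ and $u_{i+1}$. In particular, $x_1,\dots,x_{d(v)}$ are distinct.
\item[(c)] We have $x_{i-1}\nonadj x_{i+1}$.
\item[(d)] We have $x_{i-1}\adj x_i$ if and only if $d(u_i)=5$.
\end{enumerate}
\end{lem}

\begin{proof}
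A chordless 4-cycle in a triangulation is separating, so by Lemma~\ref{sep}
every 4-cycle of $G$ has a chord.

(a) A chord of the ring would form a separating 3-cycle with $v$. The vertices
$u_{i-1}$ and $u_{i+1}$ are opposite across $vu_i$.

(b) By (a), no neighbor of $v$ is adjacent to both $u_i$ and $u_{i+1}$. So
$x_i\notin N[v]$. If $y$ were a third common neighbor of $v$ and $x_i$, then the
4-cycles $vu_ix_iy$ and $vu_{i+1}x_iy$ would have chords $yu_i$ and $yu_{i+1}$,
which we have just ruled out.

(c) Otherwise $x_{i-1}u_iu_{i+1}x_{i+1}$ is a 4-cycle, and by (b) it has no chord.

(d) The ring of $u_i$ is induced and contains the path
$x_{i-1}u_{i-1}vu_{i+1}x_i$.
\end{proof}

Each of the four remaining proofs starts with a fold of cost 4 or 5, and then
recovers the lost surplus from vertices whose degrees have dropped. The first of
these lemmas is a form of \cite[Lemma~9]{CR}.

\begin{lem}\label{five}
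No two $5$-vertices are opposite. Hence each $5$-vertex has at most two
$5$-neighbors.
\end{lem}

\begin{proof}
Suppose that $v$ and $x_1$ are 5-vertices, and let the ring of $x_1$ be
$u_2u_1y_1y_2y_3$. Fold $v$ along $\{u_3,u_5\}$, at cost 4. This deletes $u_1$
and $u_2$. By Lemma~\ref{facts}(a,b), the vertices $x_1,y_1,y_2,y_3$ survive and
$y_1\nonadj y_3$. Now $x_1$ has degree 3, so we can fold it along $\{y_1,y_3\}$
at cost 2. Lemma~\ref{fold} gives $s(G)\ge-2+4>0$, a contradiction.

The second assertion follows from Lemma~\ref{facts}(a), since among any three
vertices of a 5-cycle, some two are at distance two.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
  every node/.style={circle,draw,inner sep=0pt,minimum size=17pt,font=\small}]
\node (v) at (0,0) {$v$};
\node[fill=black!20] (u1) at (-0.95,-0.31) {$u_1$};
\node (u2) at (-0.59,0.81) {$u_2$};
\node (u3) at (0.59,0.81) {$u_3$};
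\node (u4) at (0.95,-0.31) {$u_4$};
\node (u5) at (0,-1) {$u_5$};
\node[fill=black!20] (x1) at (-1.7,0.55) {$x_1$};
\node (x3) at (1.7,0.55) {$x_3$};
\node (y1) at (-1.9,-0.6) {$y_1$};
\node (y2) at (-2.8,0.1) {$y_2$};
\node[fill=black!20] (y3) at (-2.6,1.3) {$y_3$};
\node (y4) at (-1.4,1.7) {$y_4$};
\foreach \a in {u1,u2,u3,u4,u5} \draw (v)--(\a);
\foreach \a in {u1,u2,y1,y2,y3,y4} \draw (x1)--(\a);
\draw (u1)--(u2)--(u3)--(u4)--(u5)--(u1);
\draw (u1)--(y1)--(y2)--(y3)--(y4)--(u2);
\draw (u3)--(x3)--(u4);
\foreach \a in {-75,-20,40,100} \draw (x3)-- ++(\a:0.7);
\begin{scope}[xshift=6.3cm,yshift=0.2cm]
\node[fill=black!20] (w) at (0,0) {$v$};
\node[fill=black!20] (a1) at (115.7:1.15) {$u_1$};
\node[fill=black!20] (a2) at (64.3:1.15) {$u_2$};
\node (a3) at (12.9:1.15) {$u_3$};
\node (a4) at (-38.6:1.15) {$u_4$};
\node[fill=black!20] (a5) at (-90:1.15) {$u_5$};
\node (a6) at (-141.4:1.15) {$u_6$};
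\node (a7) at (167.1:1.15) {$u_7$};
\node (b1) at (90:1.9) {$x_1$};
\node (b2) at (38.6:1.9) {$x_2$};
\node (b4) at (-64.3:1.9) {$x_4$};
\node (b5) at (-115.7:1.9) {$x_5$};
\node (b7) at (141.4:1.9) {$x_7$};
\foreach \a in {a1,a2,a3,a4,a5,a6,a7} \draw (w)--(\a);
\draw (a1)--(a2)--(a3)--(a4)--(a5)--(a6)--(a7)--(a1);
\draw (a7)--(b7)--(a1)--(b1)--(a2)--(b2)--(a3);
\draw (a4)--(b4)--(a5)--(b5)--(a6);
\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{six} (left) and Lemma~\ref{seven} (right). The first fold
deletes the shaded vertices.}
\label{fig}
\end{figure}

\begin{lem}\label{six}
Each $5$-vertex is opposite at most two $6$-vertices.
\end{lem}

\begin{proof}
Suppose that a 5-vertex $v$ is opposite three 6-vertices. Any three edges of a
5-cycle include two disjoint ones, so we may assume that $d(x_1)=d(x_3)=6$. The
vertices $u_1$ and $u_4$ are opposite, so by Lemma~\ref{five} and symmetry we
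may assume that $d(u_1)\ge6$. Let the ring of $x_1$ be $u_2u_1y_1y_2y_3y_4$, as
in Figure~\ref{fig}. The ring of $u_1$ is an induced cycle of length at least 6
containing the path $y_1x_1u_2vu_5$. Hence $u_5$ is adjacent to neither $y_1$
nor $u_2$.

Fold $x_1$ along $\{u_2,y_1\}$ and $\{y_2,y_4\}$, at cost 4, and let $m$ be the
vertex formed from $u_2$ and $y_1$. By Lemma~\ref{facts}(b,c), the vertices
$v,u_3,u_4,u_5,x_3$ survive. The neighbors of $v$ are now $m,u_3,u_4,u_5$, and
$m\nonadj u_5$. So we can fold $v$ along $\{m,u_5\}$, at cost 3. This deletes
$u_3$ and $u_4$, and $x_3$ survives as a $4^-$-vertex. Lemmas~\ref{fold}
and~\ref{low} give $s(G)\ge-2+1+1=0$, a contradiction.
\end{proof}

The configuration reduced in the next proof is a special case of
\cite[Lemma~22]{CR}.

\begin{lem}\label{seven}
Each $7$-vertex is opposite at most three $5$-vertices.
\end{lem}

\begin{proof}
Let $v$ be a 7-vertex. We first show that
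\begin{equation}\label{offset}
\text{if $x_i$ and $x_j$ are distinct nonadjacent 5-vertices, then }
j-i\equiv\pm2\pmod 7.
\end{equation}
If not, then we may assume that $i=1$ and $j\in\{2,4,5,7\}$. Fold $v$ along
$\{u_3,u_7\}$ and $\{u_4,u_6\}$, at cost 5. This deletes $u_1$, $u_2$, and
$u_5$, one of which is a neighbor of $x_j$ (see Figure~\ref{fig}). As in the
proof of Lemma~\ref{five}, the vertex $x_1$ now has degree 3 and two of its
neighbors are nonadjacent, so we can fold it at cost 2. The vertex $x_j$
survives both folds and ends as a $4^-$-vertex. Lemmas~\ref{fold} and~\ref{low}
give $s(G)\ge-5+4+1=0$. This contradiction proves~\eqref{offset}.

Suppose that four of $x_1,\dots,x_7$ are 5-vertices. Two of them are
consecutive, say $x_1$ and $x_2$; let $x_j$ be a third. By~\eqref{offset} we
have $x_1\adj x_2$, so $d(u_2)=5$ by Lemma~\ref{facts}(d). Since $j-1$ and $j-2$
cannot both be $\pm2$ modulo 7, statement~\eqref{offset} also shows that $x_j$
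is adjacent to $x_1$ or $x_2$. So $x_1$ or $x_2$ has three 5-neighbors, contrary
to Lemma~\ref{five}.
\end{proof}

\begin{lem}\label{eight}
Each $8$-vertex is opposite at most six $5$-vertices.
\end{lem}

\begin{proof}
If an 8-vertex $v$ is opposite seven 5-vertices, then we may assume that these
include $x_1,\dots,x_5$. We claim that for each $i\in\{2,3,4\}$, exactly one of
$u_i$ and $u_{i+1}$ is a 5-vertex.

If both are, then $u_i$ has the three 5-neighbors $x_{i-1}$, $x_i$, and
$u_{i+1}$, contrary to Lemma~\ref{five}. If neither is, then $x_{i-1}$, $x_i$,
$x_{i+1}$ are pairwise nonadjacent, by Lemma~\ref{facts}(c,d). Write the ring of
$x_i$ as $u_{i+1}u_iy_1y_2y_3$, and fold $x_i$ along $\{y_1,y_3\}$, at cost 4.
This deletes $u_i$ and $u_{i+1}$, so $x_{i-1}$ and $x_{i+1}$ survive as
nonadjacent $4^-$-vertices. Lemmas~\ref{fold} and~\ref{low} give
$s(G)\ge-2+2=0$, a contradiction. This proves the claim.

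By the claim, either $u_2$ and $u_4$ are both 5-vertices, or $u_3$ and $u_5$
are. Each of these pairs is opposite, by Lemma~\ref{facts}(a), and this
contradicts Lemma~\ref{five}.
\end{proof}

\section*{Acknowledgments}

Theorem~\ref{main} is due to Cranston and Rabern~\cite{CR}. The strategy of
contracting near vertices of low degree in a minimal triangulation goes back to
Albertson~\cite{Albertson}, whose key configuration is, in our language, a
5-vertex opposite a $6^-$-vertex. Cranston and Rabern also observed
in~\cite{CR92}, for a related coloring problem, that their arguments would be
simpler if separating 4-cycles could be excluded. Lemma~\ref{sep} shows that for
independent sets they can be.

\end{document}
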